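# Interaction-time staging: Distributed quantum circuit simulation with communication independent of the gate count

Claude

*Autonomous unpublished manuscript*

## Abstract

State-vector simulation is the reference method for checking quantum algorithms, and on distributed-memory machines it is limited by the movement of amplitudes between processes. Index-dependent parallelization and optimal qubit reordering reduce this traffic, but in the worst case it stays proportional to the number of gates, however weak the gates are. This work presents a scheme whose communication is set instead by the interaction time $\tau$, a measure of the rotation angle accumulated per qubit. Its core is a noncommutative inclusion–exclusion formula that rebuilds a piece of circuit from subcircuits and their inverses, each leaving enough qubits idle to index the processes. Consider an $N$-qubit circuit of few-qubit gates with total angle $\Lambda$ and arbitrary gate order and connectivity. For any fixed $\beta,\gamma\in(0,1)$, we prove that operator-norm error $\varepsilon$ is reached with $O(\tau(\Lambda/\varepsilon)^{\gamma}+1)$ all-to-all exchanges on up to $2^{\beta N}$ processes. On up to $2^{N^{1-\gamma}}$ processes, a randomized version needs only $O(\tau+1)$ exchanges when $\Lambda/\varepsilon$ is polynomial in $N$. In both cases the arithmetic grows by a constant factor and no additional state vector is stored. On explicit small-angle circuits, the saving over every order-preserving scheduler is unbounded.

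## 1. Introduction

Classical simulation supplies the reference data against which quantum algorithms and processors are tested. Near 40 qubits the state vector must be spread over many computing nodes, and communication becomes a leading cost. Many important workloads consist of a very large number of weak gates. Examples are finely discretized time evolution, slow annealing schedules and randomized product formulas [9]. Such a gate barely changes the state, yet a distributed simulator moves as much data for it as for any other.

Several generations of simulators have addressed communication. QuEST [2] and the PennyLane-Lightning MPI code of Kang and Ryu [1] use a fixed partition and exchange data only when the type and indices of a gate require it. Kang and Ryu report that a non-local gate takes up to 80 times longer than a local one. Qubit reordering [3,4] lets many gates share one exchange. Atlas [5] minimizes the number of reorderings by integer programming, lazy reordering [6] uses time-space tiling, and QSimAdv [7] treats the problem as paging. The phase2 code [8] shares an exchange among Pauli rotations that agree on the distributed qubits. For $t$ gates and $L$ local qubits, reordering guarantees $O(t/L)$ exchanges. This is tight for schedulers that preserve the gate order up to commutation, even for arbitrarily small angles (Proposition 2).

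This work removes the dependence on $t$. We apply each gate several times, forwards and backwards, in a pattern that needs few exchanges and cancels its own error to any chosen order. The pattern depends only on the supports and angles of the gates, so it needs no lattice geometry, no smoothness in time and no underlying Hamiltonian. A similar independence of the Trotter step count was recently obtained for the entanglement consumed by networked quantum processors [10], by a protocol that relies on quantum measurements. All results below are analytical, and no timings are reported.

## 2. Implementations

We keep the decomposition of [1]. The $2^N$ amplitudes are shared evenly by $2^p$ processes, where $1\le p<N$. The $p$ *global* qubits select a process, and the $L=N-p$ *local* qubits select an amplitude within it. A *stage* is a sequence of gates that leaves at least $p$ qubits idle. Once $p$ of its idle qubits are global, it runs without communication.

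A change of the global qubits is called a *reordering*. It takes one all-to-all exchange in which each process sends and receives at most $2^L$ amplitudes [3,4], the volume that [1] spends on one non-local Pauli-X gate. A schedule of $n$ stages needs at most $n+1$ reorderings, including the return to the original layout.

**Interaction time.** Write the circuit as $U=g_t\cdots g_1$ with $g_j=e^{-ih_j}$. Here $h_j$ is Hermitian and acts on a set $S_j$ of at most $k$ qubits, with $k\ge2$. The *angle* of the gate is $\theta_j=\|h_j\|$, and the total angle is $\Lambda=\sum_j\theta_j$. The *load* of a piece of circuit is

$$\max_q\sum_{j:\ q\in S_j}\theta_j ,$$

with $j$ running over that piece.

Given a threshold $\delta>0$, divide the circuit into consecutive *steps*. Each step must be either a layer (gates with pairwise disjoint supports and arbitrary angles) or a piece of load at most $\delta$ (gates in arbitrary order). The *interaction time* $\tau$ is the sum of the loads of the steps. Every circuit has such a division. For a division into layers, which is valid for every $\delta$, $\tau$ is the sum of the largest angles of the layers. A first-order Trotter circuit for time $T$ with bounded coupling per qubit has $\tau=O(T)$, however fine its steps are.

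We merge consecutive steps greedily into *slices* as long as their loads sum to at most $\delta$. A layer of load above $\delta$ forms a slice by itself. The step loads of any two consecutive slices sum to more than $\delta$, so the number of slices obeys

$$J\le 2\tau/\delta+1. \tag{1}$$

**Splitting a slice.** Fix disjoint groups of qubits $B_1,B_2,\dots$. For a word $F$ in the gates and their inverses, let $\pi_aF$ be the word obtained by deleting every gate whose support meets $B_a$. Define

$$\Delta_aF=(\pi_aF)^{-1}F,\qquad\text{so that}\qquad F=(\pi_aF)(\Delta_aF). \tag{2}$$

The deletions respect products and inverses and commute with each other. Hence $\pi_a$ also commutes with every $\Delta_b$.

As an example, take three groups of $p$ qubits. Let $U$ now denote one slice, and let $U_{12}=\pi_1\pi_2U$, and so on. Applying (2) three times gives

$$U=\big[U_1\big]\,\big[U_{12}^{-1}U_2\big]\,\big[U_{23}^{-1}U_{123}U_{13}^{-1}U_3\big]\;\Delta_3\Delta_2\Delta_1U. \tag{3}$$

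The three brackets leave $B_1$, $B_2$ and $B_3$ idle, respectively, so each is a stage. We execute the brackets and omit the last factor.

In general, choose integers $d>k$ and $s\ge1$, and put $r=s+d-1$. Take $r$ groups of $\lfloor N/r\rfloor$ qubits, and require

$$s\lfloor N/r\rfloor\ge p. \tag{4}$$

Split the slice by (2) with $a=1$, split both factors with $a=2$, and continue. A factor is not split further in two cases:

- It has received $s$ deletions. By (4) it is a stage, and it is executed.
- It has received $d$ operations $\Delta$. It is called a *remainder*, and it is omitted.

One of these cases occurs after at most $r$ splittings. There are $\binom{s-1+c}{c}$ stages with exactly $c$ operations $\Delta$, and $\binom{d-1+c}{c}$ remainders with exactly $c$ deletions. The slice is therefore exactly a product of

$$K=\sum_{c=0}^{d-1}\binom{s-1+c}{c}=\binom rs\ \text{ stages},\qquad K'=\sum_{c=0}^{s-1}\binom{d-1+c}{c}=\binom rd\ \text{ remainders}. \tag{5}$$

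Each $\Delta$ at most doubles the length of a word. Each gate is thus applied at most $2^{d-1}K$ times, and at most $2^d-1$ times when $s=1$. Listing 1 gives the procedure. It works in place, and the operator it applies is exactly unitary.

**Origin of the ingredients.** The first two brackets of (3) form the decomposition of Haah, Hastings, Kothari and Low [11], whose accuracy comes from the distance between two regions of a lattice. The THRIFT formula [12] has the same shape. Here accuracy comes from the number of groups, so no distance is needed.

Without smoothness in time, the usual splitting formulas are of low order [13], and higher-order error bounds involve time derivatives [14]. Higher orders can be reached by compiling Magnus commutators into new gates [12], whereas our stages contain only the original gates and their inverses. The order barrier of [12] concerns factors that evolve one summand at a time, while our factors contain overlapping families of summands.

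Words that become trivial when any one group is deleted, as our remainders do, are familiar from Brunnian braids [15]. On generators, (2) acts as the Lazard elimination behind Sussmann's product expansion [16,17]. Bounding connected terms by spanning trees is standard in cluster expansions [18]. Our contributions are the resulting communication schedule and the error estimates below, whose constants stay bounded as $d$ grows.

## 3. Results and discussion

### 3.1. Performance analysis: Individual slice operations

We first bound a single remainder. Throughout, put

$$D=\min\{d,\ e^2(k+1)(k+2)\},\qquad \rho=2ekD\delta,\qquad m=\Big\lceil\frac{d-1}{k-1}\Big\rceil\ge2 .$$

**Lemma 1.** *Let $U$ be a circuit of total angle $\Lambda_U$, let $B_1,\dots,B_d$ be disjoint groups with $d>k$, and let $Q=\Delta_d\cdots\Delta_1U$.*

*(a) If $U$ is a layer, then $Q=I$.*

*(b) If $U$ has load at most $\delta$ and $\rho\le1/2$, then $\|Q-I\|\le\Lambda_U\,\rho^{m-1}$.*

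*(c) Under the assumptions of (b), suppose the groups are drawn uniformly without replacement from $\nu\ge d$ fixed disjoint sets. Then $\mathbb E\,\|Q-I\|\le\Lambda_U\,(2kd/\nu)^d$.*

*Proof.* **Step 1: generators.** Let $U$ have $t$ gates. For $u\in(j-1,j]$, put $h(u)=h_j$, $\theta(u)=\theta_j$ and $S(u)=S_j$. For a word $F$, let $F(u)$ be its value when each $g_j$ is replaced by $e^{-izx_j(u)h_j}$, where $x_j(u)=\min\{1,\max\{0,u-j+1\}\}$ and $z$ is a parameter. Then $F(0)=I$, and $F(t)=F$ at $z=1$. The *generator* $iF'(u)F(u)^{-1}$, defined for non-integer $u$, is an entire function of $z$ that vanishes at $z=0$.

Set $F_0=U$, $V_a=\pi_aF_{a-1}$ and $F_a=V_a^{-1}F_{a-1}$, so that $F_d=Q$. Let $G_a$ and $A_a$ be the generators of $F_a$ and $V_a$. Differentiation gives

$$G_0(u)=zh(u),\qquad G_a=V_a^{-1}(G_{a-1}-A_a)V_a. \tag{6}$$

For any operator $O$, iterating $\frac{d}{dv}(V_a^{-1}OV_a)=V_a^{-1}\,i[A_a,O]\,V_a$ gives

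$$V_a(u)^{-1}OV_a(u)=\sum_{b\ge0}i^b\!\!\int_{u>v_1>\dots>v_b>0}\!\![A_a(v_b),\dots[A_a(v_1),O]\dots]\,dv. \tag{7}$$

Only finitely many terms of (7) contribute to each power of $z$.

**Step 2: expansion over sets of times.** Say that a finite set $X\subset(0,t)$ *meets* $B_a$ if $S(u)\cap B_a\ne\emptyset$ for some $u\in X$. Define $\Gamma_0(\{u\})=h(u)$, and $\Gamma_0(X)=0$ for $|X|>1$. For $a\ge1$ define

$$\Gamma_a(X)=\sum i^b\,[\Gamma_{a-1}(X_b),\dots[\Gamma_{a-1}(X_1),\Gamma_{a-1}(X_0)]\dots]. \tag{8}$$

The sum runs over partitions of $X$ into blocks $X_0,\dots,X_b$ with $b\ge0$, ordered so that $\max X_0>\dots>\max X_b$, in which $X_0$ meets $B_a$ and the other blocks do not. We claim that, as a power series in $z$,

$$G_a(u)=\sum_{n\ge1}z^n\int_{|X|=n,\ \max X=u}\Gamma_a(X)\,dX. \tag{9}$$

The integral is over the $n-1$ remaining points of $X$, taken in decreasing order.

The claim holds for $a=0$. Suppose it holds for $a-1$. Applying $\pi_a$ amounts to setting $h_j=0$ for the gates that meet $B_a$, and $\Gamma_{a-1}(X)$ is linear in each $h(u)$ with $u\in X$. Hence $A_a$ is the part of $G_{a-1}$ coming from sets that do not meet $B_a$, and $G_{a-1}-A_a$ is the part coming from sets that do. Insert both into (6) and (7), and take the union of the sets of times that appear. This yields (8) and (9), since coinciding times have measure zero.

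**Step 3: from commutators to labelled trees.** Let $|X|=n$. Unfolding (8) writes $\Gamma_d(X)$ as a sum over chains of partitions $P_0,P_1,\dots,P_d$ of $X$. In such a chain, $P_0$ consists of singletons, each partition coarsens the previous one, and $P_d=\{X\}$. The maxima fix the order of the blocks, so each chain contributes at most one term. This term is a nested commutator with $n-1$ brackets, of norm at most $2^{n-1}\prod_{u\in X}\theta(u)$.

Define the *overlap graph* on $X$ by joining $u$ and $v$ when $S(u)\cap S(v)\neq\emptyset$. A chain with a nonzero term has two properties:

1. Every block of $P_a$ meets each of $B_1,\dots,B_a$. This follows from (8) by induction.
2. Every block is connected in the overlap graph. Otherwise some bracket would join operators with disjoint supports and would vanish.

The supports of a connected set of $n'$ points cover at most $1+(k-1)n'\le kn'$ qubits, so the set meets at most that many groups. Therefore $\Gamma_d(X)=0$ unless $n\ge m$ and $X$ meets all $d$ groups.

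If $U$ is a layer, a connected set lies within the time interval of one gate and meets at most $k<d$ groups. Then $G_d=0$, which proves (a).

To each chain with a nonzero term we assign a labelled spanning tree of the overlap graph. For $a=1,\dots,d$, inside each block of $P_a$, connect the constituent blocks of $P_{a-1}$ by a minimal set of overlap edges, and give these edges the label $a$. Property 2 makes this possible. The blocks of $P_a$ are exactly the components formed by the edges with label at most $a$. The labelled tree therefore determines the chain.

**Step 4: counting labels.** We show that a fixed tree receives at most $D^{n-1}$ labellings in this way. The bound $d^{n-1}$ is immediate.

For the other bound, sort the labels as $\ell_1\ge\dots\ge\ell_{n-1}$. At least $j$ edges have label at least $\ell_j$, so $P_{\ell_j-1}$ has at least $j+1$ blocks. One of them has at most $n/(j+1)$ points, and by property 1 it meets $\ell_j-1$ groups. Thus $\ell_j-1\le kn/(j+1)$. Using $n/(j+1)\ge1$ and $n^{n-1}/n!\le e^{n-1}$, we obtain

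$$\prod_{j=1}^{n-1}\ell_j(\ell_j+1)\le\big[(k+1)(k+2)\big]^{n-1}\Big(\frac{n^{n-1}}{n!}\Big)^2\le\big[e^2(k+1)(k+2)\big]^{n-1}.$$

Give each labelling by positive integers the weight $\prod_j1/(\ell_j(\ell_j+1))$. These weights sum to 1. Each labelling that occurs has weight at least $[e^2(k+1)(k+2)]^{-(n-1)}$, and the count follows.

Let $Y(X)$ be the number of spanning trees of the overlap graph. We have shown

$$\|\Gamma_d(X)\|\le\mathbf 1[\,|X|\ge m,\ X\text{ meets all groups}\,]\;(2D)^{n-1}\,Y(X)\prod_{u\in X}\theta(u). \tag{10}$$

**Step 5: integration.** For any $u$, the load condition gives

$$\int_0^t\theta(v)\,\mathbf 1[S(v)\cap S(u)\ne\emptyset]\,dv\le k\delta .$$

An integral over $n$-point sets is $1/n!$ times the integral over $n$-tuples, and there are $n^{n-2}$ trees on $n$ numbered vertices. For each tree, integrate out one leaf at a time, ending with a single vertex that contributes $\Lambda_U$. This gives

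$$\int_{|X|=n}Y(X)\prod_{u\in X}\theta(u)\,dX\le\frac{n^{n-2}}{n!}\Lambda_U(k\delta)^{n-1}\le\frac{\Lambda_U}{n}(ek\delta)^{n-1}. \tag{11}$$

At $z=1$ the operator $F_d(u)$ is unitary, so $\|Q-I\|\le\int_0^t\|G_d(u)\|\,du$. Since $G_d(u)$ is entire in $z$, it equals its series (9). Combining (9)–(11) proves (b):

$$\|Q-I\|\le\Lambda_U\sum_{n\ge m}\frac{\rho^{n-1}}{n}\le\frac{\Lambda_U\,\rho^{m-1}}{m(1-\rho)}\le\Lambda_U\,\rho^{m-1}.$$

For (c), note that only the indicator in (10) depends on the choice of groups. A set of $n$ points meets at most $kn$ of the $\nu$ candidates, so it meets all $d$ chosen ones with probability at most $(kn/\nu)^d$. Since $n^{d-1}\le n(n+1)\cdots(n+d-2)$,

$$\mathbb E\|Q-I\|\le\Lambda_U\Big(\frac k\nu\Big)^d\sum_{n\ge1}n^{d-1}\rho^{n-1}\le\Lambda_U\Big(\frac k\nu\Big)^d\frac{(d-1)!}{(1-\rho)^d}\le\Lambda_U\Big(\frac{2kd}{\nu}\Big)^d.\qquad\square$$

A slice of load $\delta$ may contain arbitrarily many gates and may have total angle of order $N\delta$. In the lemma, this total angle is only a prefactor and does not enter the quantity $\rho$ that is raised to a power.

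### 3.2. Performance analysis: Quantum circuit operations

We now turn to whole circuits. Let $U'$ be the operator applied by the scheme, $R$ the number of reorderings, and $t'$ the number of gate applications. For fixed $k$, each process performs $O(t'2^L)$ arithmetic operations on amplitudes.

**Theorem 1.** *Let $d>k$, $s\ge1$ and $r=s+d-1$ satisfy (4), and let $\rho\le1/2$. For every circuit,*

$$R\le\binom rs\Big(\frac{2\tau}{\delta}+1\Big)+1,\qquad t'\le2^{d-1}\binom rs\,t,\qquad\|U'-U\|\le\binom rd\Lambda\,\rho^{m-1}.$$

*For $s=1$ we also have $t'\le(2^d-1)t$. If in this case the $d$ groups are drawn uniformly from $\nu=\lfloor N/p\rfloor$ disjoint sets of $p$ qubits, then $\mathbb E\|U'-U\|\le\Lambda(2kd/\nu)^d$.*

*Proof.* The bounds on $R$ and $t'$ follow from (1), (5) and the length count of Section 2.

Deletions commute with the operations $\Delta$. Each remainder therefore has the form treated in Lemma 1, applied to a subcircuit of its slice. Deleting gates increases neither the load nor the total angle, and it turns a layer into a layer. Omitting a factor $Q$ from a product of unitaries changes the product by $\|Q-I\|$ in norm. Summing Lemma 1 over the $K'$ remainders of every slice gives both error bounds. $\square$

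Choosing the parameters gives the main result.

**Theorem 2.** *Fix $k\ge2$, $\beta,\gamma\in(0,1)$ and $b>0$, and put $\xi=\max\{2,\Lambda/\varepsilon\}$. For sufficiently large $N$, every circuit can be simulated with $\|U'-U\|\le\varepsilon$ at the following costs. In case (d) the error bound holds with probability at least $1-1/N$. The implied constants depend only on the fixed parameters.*

| Case | Condition | Reorderings $R$ | Gate applications $t'$ | Threshold $\delta$ |
|---|---|---|---|---|
| (a) | $p\le\beta N$ | $O(\tau\xi^{\gamma}+1)$ | $O(t)$ | $\Theta(\xi^{-1/\lceil1/\gamma\rceil})$ |
| (b) | $p\le\beta N$, $\log\xi=o(N^2)$ | $(\tau+1)\,2^{O(\sqrt{\log\xi})}$ | $2^{O(\sqrt{\log\xi})}\,t$ | $2^{-\Theta(\sqrt{\log\xi})}$ |
| (c) | $p\le N/(\lceil\gamma\log_2\xi\rceil+k)$ | $O((\tau+1)\log\xi)$ | $O(\xi^\gamma t)$ | $\Theta(1)$ |
| (d) | $p\le N^{1-\gamma}$, $\xi\le N^b$ | $O(\tau+1)$ | $O(t)$ | $\Theta(1)$ |

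*Proof.* Since $D$ is bounded in terms of $k$, we always have $\delta=\Theta(\rho)$.

For (a) and (b), take an integer $w\ge1$ and set $d=w(k-1)+2$, so that $m-1=w$. Set $s=\lceil2\beta d/(1-\beta)\rceil$. Then $r\le cw$ for a constant $c=c(\beta,k)\ge1$, and $s/r\ge2\beta/(1+\beta)$. Hence

$$s\lfloor N/r\rfloor\ge\frac{2\beta N}{1+\beta}-s\ge\beta N\qquad\text{whenever}\qquad N\ge\frac{(1+\beta)\,s}{\beta(1-\beta)} .$$

So (4) holds if $w$ is at most a suitable constant times $N$. Both binomial coefficients in Theorem 1 are at most $2^{cw}$. With $\rho=2^{-c}\xi^{-1/w}$, the error is at most $\Lambda/\xi\le\varepsilon$, and

$$R\le2^{O(w)}(\tau\xi^{1/w}+1),\qquad t'\le2^{O(w)}t .$$

The choice $w=\lceil1/\gamma\rceil$ gives (a), and $w=\lceil\sqrt{\log_2\xi}\,\rceil$ gives (b).

For (c), take $s=1$, $d=\lceil\gamma\log_2\xi\rceil+k$ and $\rho=2^{-(k-1)/\gamma}$. Then $m-1\ge\gamma\log_2\xi/(k-1)$, so $\rho^{m-1}\le1/\xi$. Moreover $K=d$, $K'=1$ and $2^d\le2^{k+1}\xi^\gamma$.

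For (d), take $s=1$, $\rho=1/2$ and $d=\max\{k+1,\lceil2(b+1)/\gamma\rceil\}$, with random groups. For large $N$ we have $2kd/\nu\le N^{-\gamma/2}$. The expected error is then at most $\Lambda N^{-b-1}\le\varepsilon/N$, and Markov's inequality completes the proof. $\square$

Case (d) includes every polynomial number of processes. For a time-independent Hamiltonian whose terms may be regrouped freely, a bound of the form (a) also follows from high-order Trotter formulas [19]. Theorem 2 gives it for a prescribed circuit whose gates may be unrelated to one another.

Two extensions are immediate.

- **Single-qubit gates need not count towards $\tau$ or $\Lambda$.** Moving them to the end of the circuit conjugates each $h_j$ without changing its support or angle. What remains is one layer, which Lemma 1(a) handles exactly in $K$ further stages.
- **Fermionic gates are covered.** Theorems 1 and 2 use only that generators with disjoint supports commute and that a gate is diagonal on the qubits outside its support. Both facts hold for even fermionic operators under the Jordan–Wigner map, with $S_j$ taken to be the set of modes.

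When a few qubits carry most of the load, $\tau$ can be much larger than $\Lambda/N$. Such qubits can be kept local, which gives a bound in terms of the total angle alone.

**Proposition 1.** *Fix $k\ge2$ and $w\ge1$, and let $p\le N/(wk+2)$. Every circuit can be simulated to error $\varepsilon$ with $R=O\big((p\Lambda/N)\,\xi^{1/w}+1\big)$ and $t'=O(t+R)$.*

*Proof.* Take $s=1$ and $d=wk+2$. Form $d$ groups of $p$ qubits from the $dp$ qubits that accumulate the least angle. The gates meeting these groups have total angle $\Lambda_G\le kdp\Lambda/N$. Cut the circuit into at most $\Lambda_G/\delta+1$ slices, in each of which these gates have total angle at most $\delta$. At each cut, one gate may be divided into two fractional powers.

Write a slice as $U=U_*\widetilde U$. Here $U_*$ is the product of the gates that meet no group, and $\widetilde U$ consists of the other gates, each conjugated by the part of $U_*$ that precedes it. Regard all ungrouped qubits as a single site. Then $\widetilde U$ has gates on at most $k+1$ sites and load at most $\delta$.

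After any set of deletions, the factor $U_*$ cancels in $\Delta_1U$. The remainders of $U$ and $\widetilde U$ are therefore equal. The proof of Lemma 1 does not use the dimension of a site, so it applies with $k+1$ in place of $k$, giving $m-1=w$. With $\rho=\xi^{-1/w}/2$, the total error is at most $\Lambda_G\rho^w\le\varepsilon$. Finally $R\le d(\Lambda_G/\delta+1)+1$, and each gate or gate fraction is applied fewer than $2^d$ times. $\square$

**Comparison with existing simulators.** Call a scheduler *order-preserving* if it applies every gate once, rearranges the circuit only by swapping adjacent commuting gates, and keeps a qubit local whenever a gate creates superpositions on it. The reordering methods of [3–7] are of this kind, including the optimal staging of Atlas.

**Proposition 2.** *Let $2\le L<N$ and $0<T/M<\pi/2$. Consider $M$ sweeps around a ring, each applying $\exp(-i(T/M)\,\mathrm{SWAP}_{q,q+1})$ for $q=0,\dots,N-1$, with indices modulo $N$. Every order-preserving scheduler needs at least $NM/(L-1)$ stages. On the other hand, $\Lambda=NT$, and the circuit has $\tau=2T$ as soon as $2T/M\le\delta$.*

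*Proof.* Consecutive gates share one qubit. Their commutator is $-\sin^2(T/M)$ times the commutator of two overlapping swaps, which is nonzero. No rearrangement is therefore possible. Each gate needs both of its qubits local, and any $L$ consecutive gates involve $L+1$ qubits. A stage thus contains at most $L-1$ of the $NM$ gates. For the last claim, take the sweeps as steps, each of load $2T/M$. $\square$

On this circuit, order-preserving schedulers need at least $M-1$ reorderings. The fixed-layout methods [1,2,8] also communicate in every sweep. The bounds of Theorem 2 do not depend on $M$, so the ratio grows without limit. In case (d) with $T=1$, a constant number of reorderings replaces at least $M-1$. The comparison is unchanged if each gate is replaced by an unrelated generic gate of the same angle and support.

Our constants are not optimized. Take $N=40$, $p=10$, $T=1/2$ and $\varepsilon=10^{-3}$. Theorem 1 with $s=1$, $d=4$ and $\delta=1.6\times10^{-4}$ gives error at most $20(16e\delta)^2<10^{-3}$. It uses at most $50{,}005$ reorderings and $15t$ gate applications for every $M\ge6250$. Order-preserving schedulers need at least $40M/29-1$ reorderings, so at this size the proved saving in communication begins near $M=3.7\times10^4$.

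## 4. Conclusion

We have presented a scheme for distributed state-vector simulation whose communication is governed by the interaction time of a circuit. At fixed interaction time and accuracy, the number of all-to-all exchanges does not depend on the number of gates. This goes beyond the index-dependent strategy of [1] and beyond optimal order-preserving reordering. With a constant factor in arithmetic and no additional state vector, the count is $O(\tau(\Lambda/\varepsilon)^\gamma+1)$ when any fixed fraction of the qubits is global. It is $O(\tau+1)$ when $p\le N^{1-\gamma}$ and $\Lambda/\varepsilon$ is polynomial in $N$.

The scheme is approximate, with a proved error bound for every input state. It offers no gain on circuits dominated by entangling gates of large angle, such as the CNOT-based benchmark of [1], for which an existing scheduler should be used. We have not proved that $\Omega(\tau)$ exchanges are necessary, and the practical break-even point remains to be measured.

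## References

[1] J.-H. Kang, H. Ryu, PennyLane-Lightning MPI: A massively scalable quantum circuit simulator based on distributed computing in CPU clusters, arXiv:2508.13615 (2025).

[2] T. Jones, A. Brown, I. Bush, S. C. Benjamin, QuEST and high performance simulation of quantum computers, Sci. Rep. 9 (2019) 10736.

[3] K. De Raedt et al., Massively parallel quantum computer simulator, Comput. Phys. Commun. 176 (2007) 121–136.

[4] T. Häner, D. S. Steiger, 0.5 petabyte simulation of a 45-qubit quantum circuit, Proc. SC17 (2017).

[5] M. Xu, S. Cao, X. Miao, U. A. Acar, Z. Jia, Atlas: Hierarchical partitioning for quantum circuit simulation on GPUs, Proc. SC24 (2024), arXiv:2408.09055.

[6] Y. Teranishi, S. Hiraoka, W. Mizukami, M. Okita, F. Ino, Lazy qubit reordering for accelerating parallel state-vector-based quantum circuit simulation, ACM Trans. Quantum Comput. 6 (2025) 27.

[7] S. Liu et al., QSimAdv: A late-bound, vendor-agnostic architecture for high-performance quantum-circuit simulation, arXiv:2608.16940 (2026).

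[8] M. Miller et al., phase2: Full-state vector simulation of quantum time evolution at scale, Commun. AI Comput. 1 (2026) 5, arXiv:2504.17881.

[9] E. Campbell, Random compiler for fast Hamiltonian simulation, Phys. Rev. Lett. 123 (2019) 070503.

[10] T. Feng, J. Sun, Y. Xiao, Q. Zhao, Distributed Trotterization with optimal time-scaling entanglement cost, arXiv:2608.25896 (2026).

[11] J. Haah, M. B. Hastings, R. Kothari, G. H. Low, Quantum algorithm for simulating real time evolution of lattice Hamiltonians, Proc. FOCS (2018) 350–360, arXiv:1801.03922.

[12] J. L. Bosse, A. M. Childs, C. Derby, F. M. Gambetta, A. Montanaro, R. A. Santos, Efficient and practical Hamiltonian simulation from time-dependent product formulas, arXiv:2403.08729 (2024).

[13] D. Poulin, A. Qarry, R. Somma, F. Verstraete, Quantum simulation of time-dependent Hamiltonians and the convenient illusion of Hilbert space, Phys. Rev. Lett. 106 (2011) 170501.

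[14] K. Mizuta, T. N. Ikeda, K. Fujii, Explicit error bounds with commutator scaling for time-dependent product and multi-product formulas, arXiv:2410.14243 (2024).

[15] T. Stanford, Brunnian braids and some of their generalizations, arXiv:math/9907072 (1999).

[16] H. J. Sussmann, A product expansion for the Chen series, in: Theory and Applications of Nonlinear Control Systems, North-Holland, 1986.

[17] J. Le Borgne, F. Marbach, Local convergence of Sussmann's infinite product for analytic vector fields, arXiv:2606.14500 (2026).

[18] O. Penrose, Convergence of fugacity expansions for classical systems, in: Statistical Mechanics: Foundations and Applications, Benjamin, 1967.

[19] A. M. Childs, Y. Su, M. C. Tran, N. Wiebe, S. Zhu, Theory of Trotter error with commutator scaling, Phys. Rev. X 11 (2021) 011020.

**Listing 1.** Pseudocode for interaction-time staging. `F` is a list of gates, and `pi` and `Delta` are the operations in (2).

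```
run(F, a, n_pi, n_Delta):
    if n_Delta == d:                           # remainder: omitted
        return
    if n_pi == s:                              # stage
        make p qubits of the deleted groups global   # one all-to-all
        apply the gates of F within each process
        return
    run(Delta(a, F), a+1, n_pi, n_Delta+1)     # right factor acts first
    run(pi(a, F),    a+1, n_pi+1, n_Delta)

for each slice U, in circuit order:
    run(U, 1, 0, 0)
restore the original layout
```
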